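\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Cp}{\mathbf C^+}
\newcommand{\Cm}{\mathbf C^-}

\title[The nonlinear free L\'evy-Khinchine formula]{A short proof of the nonlinear free L\'evy-Khinchine formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A process with free increments and time-homogeneous transition probabilities is governed by a Nevanlinna function. Biane's nonlinear free L\'evy-Khinchine formula \cite{B3} expresses these functions by means of conformal mappings. I give a short proof of the formula, which avoids starlike domains, approximation by rational functions and the continuation of the backward flow. The original statement has to be completed by the reflection $X\mapsto -X$, without which it misses the nonconstant functions with positive real part.
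\end{abstract}

\maketitle

\section{Introduction}

The free convolution $\lambda\boxplus\mu$ is the distribution of the sum of two free self-adjoint variables with distributions $\lambda$ and $\mu$. If $(X_t)_{t\geq0}$ has free increments, the distributions $\mu_{s,t}$ of $X_t-X_s$ therefore satisfy $\mu_{s,t}\boxplus\mu_{t,u}=\mu_{s,u}$. Biane \cite{B2} proved that such a process is Markovian, and that its transition kernels are encoded by analytic self-maps $F_{s,t}$ of the upper half-plane $\Cp$:
$$
\int_{\RR}\frac{\mathcal K_{s,t}(x,du)}{z-u}=\frac1{F_{s,t}(z)-x}.
$$
For a classical process with independent increments, the increments are stationary exactly when the kernels are time-homogeneous. For free increments these are different requirements. The first leads to the free L\'evy-Khinchine formula of Bercovici and Voiculescu \cite{BV}. Under the second, the maps $F_{s,t}=F_{t-s}$ form the flow of a vector field $-\varphi$, where $\varphi$ is a Nevanlinna function, that is, an analytic function on $\Cp$ with $\Im\varphi\leq0$. The functions which arise in this way from processes starting at $0$ are the free additive L\'evy functions of the second kind, or FAL2 functions.

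The main result of \cite{B3}, its Theorem 4.1, concerns the formula
\begin{equation}\label{formula}
\varphi=\psi\circ\Psi^{-1}\ \text{ on }\Cp,\qquad \psi\text{ a Nevanlinna function},\quad\Psi'=-\psi,\quad\Psi(\Cp)\supset\Cp.
\end{equation}
It asserts that (\ref{formula}) always defines a FAL2 function, and that every nonconstant FAL2 function is obtained in this way. My aim is to give a simpler proof.

The second assertion needs a correction, for it is false as written. The class of FAL2 functions is invariant under the reflection $X\mapsto -X$ of the process, whereas (\ref{formula}) is not, and $-i\sqrt z$ is a counterexample. I prove the first assertion as it stands, and the second in the following form: of a nonconstant FAL2 function and its reflection, exactly one is given by (\ref{formula}). All references to \cite{B3} are to the arXiv text of August 2019, which I have not compared with the journal version.

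As in \cite{B3}, the flow is straightened by a primitive $\Phi$ of $-1/\varphi$, and one considers the union of the real translates of $\Phi(\Cp)$. These are the classical Koenigs function and base space of the semigroup, see \cite{BCD}. The simplification lies in the remaining steps. To show that (\ref{formula}) grows sublinearly, Biane combines an approximation by rational functions with a case by case study of the domains $\Psi(\Cp)$, based on the theory of starlike domains and on estimates for the representing measure of $\psi$. Here all this is replaced by the remark that an orbit of the flow cannot grow both exponentially and polynomially. In the other direction, Biane continues analytically the inverse maps $F_t^{-1}$, and then $\Psi$. Here $\psi$ is read off directly from the hypothesis, and its domain is identified by Liouville's theorem and one application of the Schwarz-Pick inequality. The growth argument and the identification of the domain have relatives in the classification of holomorphic semigroups by their divergence rate \cite{AB}, \cite{BCD}, where the two opposite half-planes also appear, but no result of that classification is used.

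The plan is the following. Section 2 recalls the classical facts which are needed and the definition of FAL2 functions. Section 3 deals with univalence, the reflection and the counterexample. The formula is proved in section 4. Section 5 is a complement, not used in that proof: it gives a short derivation of Biane's criterion for the inclusion $\Psi(\Cp)\supset\Cp$, and shows that the sign of $\Re\varphi$ decides whether the reflection is needed.

\section{Preliminaries}

\subsection{Facts from complex analysis}

\subsubsection{Nevanlinna functions}
Let $\CC^\pm=\{z\,|\,\pm\Im z>0\}$. With the sign convention of \cite{B3}, a Nevanlinna function is an analytic map $f:\Cp\to\Cm\cup\RR$. By the open mapping theorem, either $f$ is a real constant or $f(\Cp)\subset\Cm$. Nevanlinna's theorem (see \cite[Ch.~II]{Do}) provides $\alpha\leq0$, $\beta\in\RR$ and a finite positive measure $\nu$ with
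\begin{equation}\label{rep}
f(z)=\alpha z+\beta+\int_\RR\frac{1+uz}{z-u}\,\nu(du).
\end{equation}
By dominated convergence, $f(z)/z\to\alpha$ when $z\to\infty$ nontangentially, i.e. inside any cone $|\Re z|\leq\gamma\,\Im z$. Taking imaginary parts in (\ref{rep}) we get
$$
-\Im f(z)=\Im z\left(|\alpha|+\int_\RR\Big|\frac{u-i}{u-z}\Big|^2\nu(du)\right),\qquad\text{where}\quad\Big|\frac{u-i}{u-z}\Big|\leq1+\frac{|z-i|}{\Im z}.
$$
This gives a lower and an upper bound: for each $z\in\Cp$,
\begin{align}
-\Im f(z)&\geq|\alpha|\,\Im z,\label{lower}\\
-\Im f(z+t)&=O(t^2)\quad\text{as }t\to+\infty.\label{upper}
\end{align}

\subsubsection{The Schwarz-Pick inequality}
Every analytic map $g:\Cp\to\Cp$ satisfies
\begin{equation}\label{SP}
\Im g(z)\geq|g'(z)|\,\Im z.
\end{equation}

\subsection{Free additive L\'evy functions of the second kind}
The flow of a Nevanlinna function $\varphi$ is the solution of
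\begin{equation}\label{flow}
\frac{\partial F_t(z)}{\partial t}=-\varphi(F_t(z)),\qquad F_0(z)=z.
\end{equation}
It exists for all $t\geq0$ and consists of univalent self-maps of $\Cp$, see \cite{BP}. We start from the same two conditions as \cite[section 4.1]{B3}. Their probabilistic meaning, established in \cite{B2}, plays no role below.

\begin{definition}\label{def}
A Nevanlinna function $\varphi$, with flow $(F_t)_{t\geq0}$, is a FAL2 function if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi(z)/z\to0$ when $z\to\infty$ nontangentially;
\item for each $t>0$ there is a Nevanlinna function $\varphi_t$ such that $\varphi_t\circ F_t=\varphi$.
\end{enumerate}
\end{definition}

Condition (ii) says that $\varphi\circ F_t^{-1}$ continues analytically to a Nevanlinna function. By the identity theorem, it makes no difference whether one continues it from $F_t(\Cp)$ or from a smaller domain, such as a truncated cone. The continuation takes its values in $\Cm$, except when $\varphi$ is a real constant. All constant Nevanlinna functions satisfy (i) and (ii), with $\varphi_t=\varphi$.

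\section{Primitives and reflections of Nevanlinna functions}

\subsection{Univalence}
The next lemma is a case of the Noshiro-Warschawski criterion \cite[Ch.~2]{Du}, also used in \cite{B3}. We include the usual proof.

\begin{lemma}\label{univalent}
If $f$ is a nonzero Nevanlinna function, then the primitives of $f$ and of $-f$ are univalent on $\Cp$.
\end{lemma}
\begin{proof}
Up to sign, the difference quotient of a primitive between two distinct points is the mean of $f$ over the segment joining them. This mean is a nonzero real number if $f$ is a real constant, and lies in $\Cm$ otherwise.
\end{proof}

In particular the map $\Psi$ of (\ref{formula}) is automatically univalent. Its inverse $\Phi$ satisfies
\begin{equation}\label{necessary}
\Phi(\Cp)\subset\Cp\qquad\text{and}\qquad\Phi'=-1/\varphi\ \text{ on }\Cp.
\end{equation}

\subsection{Reflection}\label{reflection}
For $f$ analytic on $\Cp$ put
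$$
f^*(z)=-\overline{f(-\bar z)}.
$$
This is conjugation by the real linear involution $z\mapsto-\bar z$, which preserves imaginary parts and moduli. If $\varphi$ is a FAL2 function, then $\varphi^*$ is therefore a Nevanlinna function satisfying (i), its flow is $(F_t^*)$, and $\varphi_t^*\circ F_t^*=\varphi^*$. Thus $\varphi^*$ is also a FAL2 function. Moreover, if $\Phi$ is a primitive of $-1/\varphi$, then $\overline{\Phi(-\bar z)}$ is a primitive of $-1/\varphi^*$. The imaginary parts of these two primitives range over opposite intervals.

\subsection{An example}\label{example}
Let $\varphi(z)=-i\sqrt z$, where $\sqrt z$ lies in the first quadrant. This is the reflection of $-\sqrt z$. It is a FAL2 function, with
$$
F_t(z)=\big(\sqrt z+it/2\big)^2,\qquad\varphi_t(z)=-i\sqrt z-t/2.
$$
The primitives of $-1/\varphi$ are the functions $-2i\sqrt z+\mathrm{const}$, whose imaginary parts are not bounded below. None of them satisfies (\ref{necessary}), so $\varphi$ is not of the form (\ref{formula}).

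These imaginary parts are bounded above. The step of \cite[section 4.2.2]{B3} which fails here is the assertion that, because of (i), $\Im\Phi$ takes arbitrarily large values.

\section{Proof of the nonlinear free L\'evy-Khinchine formula}

\subsection{From conformal mappings to FAL2 functions}\label{direct}
Let $\varphi=\psi\circ\Phi$ be given by (\ref{formula}), with $\Phi=\Psi^{-1}$. It is a Nevanlinna function. For $z\in\Cp$ and $t\geq0$ put
$$
F_t(z)=\Psi(\Phi(z)+t),\qquad h(t)=\Im F_t(z).
$$
Since $h'(t)=-\Im\psi(\Phi(z)+t)\geq0$, the point $F_t(z)$ stays in $\Cp$. From $\Phi(F_t(z))=\Phi(z)+t$ we get
$$
\varphi(F_t(z))=\psi(\Phi(z)+t)=-\frac{\partial F_t(z)}{\partial t}.
$$
Hence $(F_t)$ is the flow of $\varphi$, and (ii) holds with $\varphi_t(z)=\psi(\Phi(z)-t)$.

To prove (i), fix $z$ and let $\alpha$ be the linear coefficient in the representation (\ref{rep}) of $\varphi$. Applying (\ref{lower}) to $\varphi$ and (\ref{upper}) to $\psi$, we estimate $h'$ in two ways:
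$$
h'(t)=-\Im\varphi(F_t(z))\geq|\alpha|\,h(t),\qquad h'(t)=-\Im\psi(\Phi(z)+t)=O(t^2).
$$
It follows that $e^{|\alpha|t}\,\Im z\leq h(t)=O(t^3)$. Therefore $\alpha=0$, which is (i), and $\varphi$ is a FAL2 function.

\subsection{From FAL2 functions to conformal mappings}\label{converse}
Let $\varphi$ be a nonconstant FAL2 function. Then $-1/\varphi$ is a nonzero Nevanlinna function. Choose a primitive $\Phi$ of it, which is univalent by Lemma \ref{univalent}, and let $I$ be the open interval $\Im\Phi(\Cp)$.

\subsubsection{}\label{glue}
By (\ref{flow}) the derivative of $\Phi(F_t(z))$ with respect to $t$ is $1$, so that
\begin{equation}\label{abel}
\Phi(F_t(z))=\Phi(z)+t\qquad(z\in\Cp,\ t\geq0).
\end{equation}
The domains $\Omega_t=\Phi(\Cp)-t$ thus increase with $t\geq0$, and their union is $\Phi(\Cp)+\RR=\RR+iI$. For $t>0$ define
$$
\psi_t(w)=\varphi_t\big(\Phi^{-1}(w+t)\big),\qquad w\in\Omega_t.
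$$
By (\ref{abel}) and (ii) one has $\psi_t\circ\Phi=\varphi_t\circ F_t=\varphi$. For $s<t$, the functions $\psi_s$ and $\psi_t$ therefore agree on $\Omega_0$, hence on the connected set $\Omega_s$. Together they define an analytic function
$$
\psi:\RR+iI\to\Cm\cup\RR,\qquad\psi\circ\Phi=\varphi.
$$
If $I$ were equal to $\RR$, Liouville's theorem applied to $1/(\psi-i)$ would make $\psi$, and so $\varphi$, constant. Thus $I$ is bounded below or bounded above.

\subsubsection{}\label{below}
Suppose that $I$ is bounded below. We may choose the primitive $\Phi$ so that $\inf I=0$. Then $\Phi$ maps $\Cp$ into itself, and (\ref{SP}) and (i) give
$$
\Im\Phi(iy)\geq y\,|\Phi'(iy)|=\frac{y}{|\varphi(iy)|}\longrightarrow+\infty\qquad\text{as }y\to+\infty.
$$
Hence $I=\,]0,+\infty[$, and $\psi$ is a Nevanlinna function. Let $\Psi$ be the primitive of $-\psi$ with $\Psi(\Phi(i))=i$. Since $(\Psi\circ\Phi)'=-\varphi\,\Phi'=1$, we have $\Psi(\Phi(z))=z$ on $\Cp$. So $\Psi(\Cp)$ contains $\Cp$, and $\Psi$, which is univalent by Lemma \ref{univalent}, has inverse $\Phi$ there. This proves (\ref{formula}).

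\subsubsection{}
By section \ref{reflection}, passing from $\varphi$ to $\varphi^*$ changes $I$ into $-I$. If $I$ is bounded above, it follows that $\varphi^*$ has the form (\ref{formula}). The two cases exclude each other, since we have just seen that $I$ cannot be bounded. Finally, by (\ref{necessary}), $\varphi$ can have the form (\ref{formula}) only in the first case, and $\varphi^*$ only in the second.

\subsection{The formula}
Sections \ref{direct} and \ref{converse} establish Theorem 4.1 of \cite{B3}, in its corrected form.

\begin{theorem}\label{main}
Let $\psi$ be a Nevanlinna function and $\Psi$ a primitive of $-\psi$ such that $\Psi(\Cp)\supset\Cp$. Then $\Psi$ is univalent, and both $\varphi=\psi\circ\Psi^{-1}$, restricted to $\Cp$, and its reflection $\varphi^*$ are FAL2 functions.

Conversely, if $\varphi$ is a nonconstant FAL2 function, then exactly one of $\varphi$ and $\varphi^*$ can be written as $\psi\circ\Psi^{-1}$ for such a pair $\psi,\Psi$. It is $\varphi$ if and only if the primitives of $-1/\varphi$ have imaginary part bounded below.
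\end{theorem}

\section{Primitives whose image contains the upper half-plane}

Proposition 3.6 of \cite{B3} tells, in terms of $\alpha,\beta,\nu$, which functions $\psi$ can occur in (\ref{formula}). Although Theorem \ref{main} no longer depends on it, it makes the parametrisation explicit, and it too can be proved without starlike domains.

\subsection{The imaginary part of a primitive}
Let $\psi$ be a nonzero Nevanlinna function with representation (\ref{rep}), let $\Psi$ be a primitive of $-\psi$, and let $\Phi=\Psi^{-1}$. For $z=x+iy\in\Cp$ and $u\in\RR$ put
$$
\theta_u(z)=\arg(z-u)\in\,]0,\pi[,\qquad k_u(z)=uy+(1+u^2)\big(\theta_u(z)-\pi1_{u>0}\big).
$$
Since $\frac{1+u\zeta}{\zeta-u}=u+\frac{1+u^2}{\zeta-u}$, one has
$$
k_u(z)=k_u(i)+\Im\int_i^z\frac{1+u\zeta}{\zeta-u}\,d\zeta,\qquad k_u(i)=u-(1+u^2)\arctan\frac1u\quad(u\neq0).
$$
For each $R\geq1$, the function $k_u(z)$ is bounded on $\{u\in\RR,\ |z|\leq R\}$: use the definition when $|u|\leq2R$, and the last two formulas otherwise. Integrating (\ref{rep}) we find that, for some real constant $c$,
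\begin{equation}\label{im}
\Im\Psi(z)=-c-\alpha xy-\beta y-\int_\RR k_u(z)\,\nu(du).
\end{equation}
Every real value of $c$ is attained by some primitive.

\subsection{The criterion}

\begin{proposition}\label{criterion}
One has $\Psi(\Cp)\supset\Cp$ if and only if both of the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi\int_{]0,+\infty[}(1+u^2)\,\nu(du)\leq c$;
\item $\alpha<0$ or $\beta+\int_\RR u\,\nu(du)<0$.
\end{enumerate}
Under \textup{(a)}, the integral in \textup{(b)} exists in $[-\infty,+\infty[$.
\end{proposition}

\begin{proof}
Suppose that $\Psi(\Cp)\supset\Cp$. Then $\Im\Psi(z)\leq y\,|\psi(z)|$ on $\Cp$. Indeed this is trivial if $\Im\Psi(z)\leq0$, and otherwise it is (\ref{SP}) for $\Phi$ at the point $\Psi(z)$. Fix $x>0$ which is not an atom of $\nu$, and let $y\to0$. By dominated convergence in (\ref{rep}) and (\ref{im}),
$$
y\,\psi(x+iy)\to0,\qquad\Im\Psi(x+iy)\to-c+\pi\int_{]0,x]}(1+u^2)\,\nu(du).
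$$
The second limit is therefore nonpositive, and letting $x\to+\infty$ gives (a).

From now on assume (a), and let $c'\geq0$ be the difference of its two sides. Then (\ref{im}) reads
$$
\frac{\Im\Psi(z)}y=-\frac{c'}y-\alpha x-\beta-\int_\RR\Big(u+(1+u^2)\frac{\theta_u(z)}y\Big)\nu(du).
$$
We look at this quotient along vertical lines, an idea borrowed from \cite{B1}. The derivative of $\theta_u/y$ with respect to $y$ is $(\sin\theta_u\cos\theta_u-\theta_u)/y^2<0$. Hence $\Im\Psi(z)/y$ is nondecreasing in $y$, and by monotone convergence it tends to $-\alpha x-\beta-\int u\,\nu(du)$ as $y\to+\infty$. This limit is positive for some $x$ exactly when (b) holds. So (b) is equivalent to the open set $U=\Psi(\Cp)\cap\Cp$ being nonempty, and in particular it is necessary.

Since $\partial_y\Im\Psi=-\Re\psi$, the monotonicity also gives
\begin{equation}\label{sign}
-y\,\Re\psi(z)\geq\Im\Psi(z).
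\end{equation}
It follows that $|\Phi'(\zeta)|/\Im\Phi(\zeta)\leq1/\Im\zeta$ on $U$, so that $\Phi$ does not increase the length of paths for the hyperbolic metric of $\Cp$. Suppose that (b) holds and $U\neq\Cp$. There is then a segment $[\zeta_0,\zeta_1[\,\subset U$ with $\zeta_1\in\Cp\setminus U$. Its image under $\Phi$ has finite hyperbolic length and, the metric being complete, converges to a point $w\in\Cp$. But then $\zeta_1=\Psi(w)\in U$, a contradiction.
\end{proof}

As $c$ is arbitrary, $\psi$ occurs in (\ref{formula}) if and only if $\int_0^\infty u^2\,\nu(du)<+\infty$ and (b) holds, which is Biane's criterion. Similar one-sided moment conditions appear, together with their reflections, in the study of the hyperbolic step of parabolic maps \cite{CCR}.

\subsection{The sign of the real part}
Inequality (\ref{sign}), taken at the points of $\Phi(\Cp)$, shows that every function of the form (\ref{formula}) has negative real part throughout $\Cp$. Reflection reverses this sign. By Theorem \ref{main}, the real part of a nonconstant FAL2 function $\varphi$ therefore never vanishes. Formula (\ref{formula}) represents $\varphi$ when $\Re\varphi<0$, and $\varphi^*$ when $\Re\varphi>0$.

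\end{document}
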